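\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{prf}{\noindent{\it Proof.} }{\hfill$\Box$\medskip}
\newcommand\pd{\partial}
\newcommand\C{\mathbb{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cH{\mathcal{H}}
\newcommand\cW{\mathcal{W}}
\newcommand\cF{\mathcal{F}}
\newcommand\fE{\mathfrak{E}}
\newcommand\bu{\mathbf{u}}
\newcommand\ii{\mathrm{i}}

\begin{document}
\title[Evolutionary symmetry of the Drinfeld--Sokolov hierarchy]{Evolutionary Lie symmetry of the dispersionless D type Drinfeld--Sokolov hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dispersionless D type Drinfeld--Sokolov hierarchy is known to have additional symmetries of Block type. We show that they are a small part of a faithful action of the Lie algebra of all polynomial evolutionary vector fields in one dependent and one independent variable. We prove that this algebra exhausts the symmetries whose generators are differential polynomials in the Lax function and the two $S$-functions. Its local flows are classified by a generalized Weyl algebra built from the exponents of $D_{n+1}$. The action on the tau function is also given.
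\end{abstract}
\maketitle

\section{Introduction}

Orlov and Schulman \cite{OS} found that the KP hierarchy has noncommuting symmetries which depend explicitly on the times. These additional symmetries underlie string equations and Virasoro constraints \cite{ASvM}, and they have dispersionless counterparts \cite{TT}. They continue to be constructed for new hierarchies \cite{FGW,Bog}. A reduction usually destroys most of them. For the D type Drinfeld--Sokolov hierarchy, a reduction of the two-component BKP hierarchy \cite{LWZ}, a Virasoro algebra survives \cite{Wu}, as it does for the principal hierarchy of any Frobenius manifold \cite{DZ}.

Li, He and Su obtained larger algebras, of Block type \cite{Block}, from the difference of two Orlov--Schulman operators. This was done for the bigraded Toda hierarchy \cite{BTH}, its dispersionless limit \cite{dBTH} and the D type hierarchy \cite{LH}. For the dispersionless D type hierarchy, the main theorem of \cite{LHS} states that the flows
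\begin{equation}\label{old}
\pd_{c_{m,l}}\cL=\{-((\cM-\hat\cM)^m\cL^l)_-,\cL\},\qquad m>0\text{ odd},\ l\ge0,
\end{equation}
satisfy $[\pd_{c_{m,l}},\pd_{c_{s,k}}]=(km-sl)\pd_{c_{m+s-1,k+l-1}}$. To our knowledge this is the largest algebra of additional symmetries so far found for that hierarchy. Two questions remain. The series $\cM$ is in $p^{-1}$ and $\hat\cM$ is in $p$, so it is not clear on which solutions the products in \eqref{old} exist. It is also not known whether there are further flows of this kind. We answer both questions.
\begin{enumerate}
\item Every generic analytic solution has potentials $S,\hat S$ of $\cM,\hat\cM$ that are holomorphic near a common contour (Proposition \ref{exist}).
\item Every odd differential polynomial $F$ in $\cL^{\pm1/2n}$ and $S-\hat S$ generates a symmetry $\pd_F$. These form the full Lie algebra of scalar evolutionary vector fields (Theorem \ref{main}). The Block algebra, the contact algebra $K_3$ and the algebra of differential operators on the circle are subalgebras.
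\item There are no other symmetries with polynomial generators (Theorem \ref{complete}).
\item We determine exactly which $\pd_F$ are local (Theorem \ref{local}). There are local flows of every order, whereas only two of the flows \eqref{old} are local.
\end{enumerate}

The method rests on Tsarev's hodograph transformation \cite{Tsarev} in the form given by Krichever \cite{K88,K94}, who introduced $S$-functions with jumps along contours and the associated tau function. Proposition \ref{linear} adapts his construction. Producing symmetries from a linearization is also a known idea, see for instance \cite{OBPS}. First order recursion operators for hydrodynamic type systems are due to Teshukov and Sheftel \cite{Sheftel}, and they yield some local higher symmetries. What is new here is the list (1)--(4).

Section 2 introduces the hierarchy and its two $S$-functions. Section 3 constructs and classifies the symmetries and ends with examples.

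\section{Dispersionless D type Drinfeld--Sokolov hierarchy}

\subsection{Lax equations}
Fix $n\ge1$, write $\bu=(u_1,\dots,u_n,\rho)$ with $\rho\ne0$, and put
\begin{equation}\label{lax}
\cL=p^{2n}+\sum_{i=1}^nu_ip^{2i-2}+\rho^2p^{-2}.
\end{equation}
Let $z=\cL^{1/2n}=p+O(p^{-1})$ near $\infty$ and $\hat z=\cL^{1/2}=\rho p^{-1}+O(p)$ near $0$. For odd $k>0$, let $B_k$ be the polynomial part of $z^k$ and let $-\hat B_k$ be the principal part of $\hat z^k$. With $\{f,g\}=f_pg_x-f_xg_p$, the hierarchy is
\begin{equation}\label{hier}
\pd_{t_k}\cL=\{B_k,\cL\},\qquad \pd_{\hat t_k}\cL=\{\hat B_k,\cL\},\qquad t_1=x.
\end{equation}
We keep an arbitrary finite set of times that contains the \emph{primary} times $t_1,t_3,\dots,t_{2n-1},\hat t_1$. We denote these times by $t=(t_\alpha)$ and their generators by $B_\alpha$, and set $Q=\sum t_\alpha B_\alpha$. The flows commute, and $\pd_\alpha B_\beta-\pd_\beta B_\alpha+\{B_\beta,B_\alpha\}=0$ \cite{Tak,K94}.

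A solution means a holomorphic germ $\bu(t)$ at a point $t^0$, and $\bu^0=\bu(t^0)$. It is \emph{generic} if, at $t^0$, the function $\cL$ has $2n+2$ distinct critical points $\pm p_1,\dots,\pm p_{n+1}$ in $\C^*$, the values $r_i=\cL(p_i)$ are distinct and nonzero, and all $r_{i,x}\ne0$. All solutions below are generic. By the Cauchy--Kovalevskaya theorem, every finite $x$-jet satisfying these open conditions belongs to a solution.

It is convenient to use $\lambda=\cL$ as a coordinate in place of $p$. Put
\[
D=\cL_p^{-1}\pd_p,\qquad \nabla_\delta=\delta-(\delta\cL)D,
\]
where $\delta$ is a derivative in a time or a parameter, taken at fixed $p$. Thus $D=\pd/\pd\lambda$, and $\nabla_\delta$ is the derivative at fixed $\lambda$. These operators commute. Since $\{f,\cL\}=-\cL_p\nabla_xf$ and $\delta\cL=-\cL_p\nabla_\delta p$,
\begin{equation}\label{equiv}
\delta\cL=\{f,\cL\}\iff\nabla_\delta p=\nabla_xf .
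\end{equation}
The zero curvature equations become $\nabla_\alpha B_\beta=\nabla_\beta B_\alpha$. So the form $\theta=\sum B_\alpha dt_\alpha$ is closed on each level set of $\cL$.

Define $q=q(p;\bu)$ by $\cL(q;\bu^0)=\cL(p;\bu)$ and $q(p;\bu^0)=p$, using $z$ and $\hat z$ at $\infty$ and $0$. On a compact subset of the sphere that avoids the $\pm p_i$, this is a holomorphic change of coordinate for $\bu$ near $\bu^0$. It is odd in $p$, and $\nabla_\delta q=0$.

\subsection{Orlov--Schulman functions on a common contour}
Let $\Gamma=-\Gamma$ be a smooth counterclockwise Jordan curve which avoids the $\pm p_i$ and encloses $0$ and all zeros of $\cL(\cdot;\bu^0)$. Let $\Omega_+$ be its closed interior and $\Omega_-\ni\infty$ its closed exterior. Then $z$ extends to an odd function near $\Omega_-$. A function holomorphic near $\Gamma$ splits uniquely as $f=f_++f_-$, with $f_\pm$ holomorphic near $\Omega_\pm$ and $f_-(\infty)=0$. For a circle these are the usual projections of Laurent series.

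A \emph{sewing} of a solution consists of such a curve and two functions $S,\hat S$, odd in $p$, such that $S-Q$ is holomorphic near $\Omega_-\times\{t^0\}$, $\hat S-Q$ is holomorphic near $\Omega_+\times\{t^0\}$, and
\begin{equation}\label{S}
\nabla_\alpha S=\nabla_\alpha\hat S=B_\alpha .
\end{equation}
At $\infty$ and $0$, respectively, we then have expansions over odd $k>0$,
\begin{equation}\label{exp}
S=\sum t_kz^k-\sum\frac{v_k}{k}z^{-k},\qquad
\hat S=-\sum\hat t_k\hat z^k+\sum\frac{\hat v_k}{k}\hat z^{-k}.
\end{equation}
Put $\cM=DS$ and $\hat\cM=D\hat S$. By \eqref{exp} and the next lemma, these are the Orlov--Schulman functions of \cite{LHS}, with $x$ and $t_1$ identified.

\begin{lem}\label{OS}
The function $\cM$ is regular at the critical points in $\Omega_-$, and $\{\cL,\cM\}=1$. If $\delta$ preserves the equation $\nabla_xS=p$ and $\nabla_\delta S=f$, then $\delta\cL=\{f,\cL\}$ and $\delta\cM=\{f,\cM\}$. The same holds for $\hat S,\hat\cM$ and $\Omega_+$.
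\end{lem}
\begin{prf}
The equation $\nabla_xS=p$ reads $\cL_x\cM=S_x-p$, and $\cL_x\ne0$ at the critical points. It also gives $\nabla_x\cM=Dp=1/\cL_p$. From $\{f,g\}=\cL_p(Df\,\nabla_xg-\nabla_xf\,Dg)$ we get $\{\cL,\cM\}=1$. Next, $\nabla_\delta p=\nabla_xf$, so $\delta\cL=\{f,\cL\}$ by \eqref{equiv}. Finally $\delta\cM=Df+(\delta\cL)D\cM=\{f,\cM\}$.
\end{prf}

A sewing is \emph{standard} if all the $\pm p_i$ lie outside $\Gamma$.

\begin{prp}\label{exist}
Every generic solution has a standard sewing. Any finite $D$-jets of $S$ and $\hat S$ at a point of $\Gamma\times\{t^0\}$ can be prescribed without changing $\Gamma$.
\end{prp}
\begin{prf}
Put $S^0=Q(q,t^0)+\int_{t^0}^t\theta$, the integral being taken at fixed $q$. This function is odd and satisfies \eqref{S}. Expanding in $z$ and $\hat z$ shows that $S^0-Q$ is holomorphic away from the $\pm p_i$, including at $0$ and $\infty$.

Near $(p_i,t^0)$ we have $\cL_x\ne0$, so $\cL$ can replace $x$ as a coordinate. The Poincar\'e lemma on the level sets of $\cL$ gives a holomorphic solution $S^i$ of \eqref{S} there. Choose $b_i\ne p_i$ close to $p_i$. Near $b_i$ we have $S^i-S^0=f_i(\cL)$ with $f_i$ holomorphic. We now glue $S^i$ to $S^0$, describing all sets at $t=t^0$.

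Let $\sigma_i$ be a short segment through $\cL(b_i)$, perpendicular to $[r_i,\cL(b_i)]$. The set $\cL^{-1}(\bigcup\sigma_i)$ is a finite union of disjoint arcs. Let $\gamma_i$ be the one through $b_i$. On the $p^2$-sphere draw paths from the points $p_i^2$ to $\infty$, disjoint except at $\infty$, as follows. The $i$th path starts along the lift of $[r_i,\cL(b_i)]$ and crosses the image of $\gamma_i$ at $b_i^2$. Otherwise the paths avoid the images of all the arcs, the zeros of $\cL$, and $0$. This is possible because finitely many disjoint trees do not disconnect a sphere.

Let $\Omega_-$ be the preimage in the $p$-sphere of a thin closed disc around the union of these paths, and let $\Gamma$ be its boundary. The arcs $\pm\gamma_i$ cut $\Omega_-$ into a central piece and $2n+2$ tips, each tip containing one critical point. Put
\[
g(\lambda)=\sum_i\frac1{2\pi\ii}\int_{\sigma_i}\frac{\mu^{1/2n}f_i(\mu)}{\mu-\lambda}\,d\mu ,
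\]
where $\mu^{1/2n}$ is the branch that equals $z$ on $\gamma_i$, and $r_i$ lies to the left of $\sigma_i$. The boundary values of $g$ continue holomorphically across the interior of $\sigma_i$, and the left one exceeds the right one by $\lambda^{1/2n}f_i(\lambda)$.

Define $S=S^0-z^{-1}g(\cL)$ on the central piece and $S=S^i-z^{-1}g(\cL)$ on the tip containing $p_i$. On the opposite tips define $S$ by oddness. The definitions agree across $\pm\gamma_i$. The correction is locally a function of $\cL$ and vanishes at $\infty$. So $S$ and $\hat S=S^0$ form a standard sewing.

One may add to $S$ any odd polynomial in $z^{-1}$, and to $\hat S$ any odd polynomial in $q$. This proves the last claim.
\end{prf}

Let $\cH$ be the space of odd functions holomorphic near $\Gamma$. By \eqref{S},
\[
\Phi:=S-\hat S=\phi(q)
\]
for some $\phi\in\cH$ that does not depend on $t$. We call $\phi$ the \emph{jump}. It serves as a free parameter.

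\begin{prp}\label{linear}
Let $\phi^c\in\cH$ be a holomorphic family, with finitely many parameters $c$, that equals the jump of a given sewn solution at $c=0$. For small $c$ there is a unique holomorphic family of sewn solutions through the given one with $S-\hat S=\phi^c(q)$. The map $t\mapsto\bu$ is a submersion. For $\delta=\pd/\pd c$,
\begin{equation}\label{var}
\nabla_\delta S=\big((\delta\phi^c)(q)\big)_-,\qquad
\nabla_\delta\hat S=-\big((\delta\phi^c)(q)\big)_+ .
\end{equation}
\end{prp}
\begin{prf}
Uniqueness of the splitting forces $S=Q+\Phi_-$ and $\hat S=Q-\Phi_+$. By Lemma \ref{OS}, $S_p$ or $\hat S_p$ vanishes at $p_i$, according to the side on which $p_i$ lies. In either case this says
\begin{equation}\label{hod}
W_i(t,\bu,c):=Q_p(p_i)-\frac1{2\pi\ii}\oint_\Gamma\frac{\phi^c(q(s;\bu))}{(s-p_i)^2}\,ds=0,\qquad 1\le i\le n+1.
\end{equation}
Differentiating \eqref{hod} along the given solution yields $W_{\bu}\,\pd_\alpha\bu=-(\pd_pB_\alpha(p_i))_i$. For the primary times the functions $\pd_pB_\alpha$ form a basis of the span of $p^{-2},1,\dots,p^{2n-2}$. The $p_i^2$ are distinct, so the right sides form an invertible matrix. Hence $W_{\bu}$ and $(\pd_\alpha\bu)_{\alpha\text{ primary}}$ are invertible, and \eqref{hod} has a unique holomorphic solution $\bu(t,c)$.

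Define $S,\hat S$ by the formulas above, and let $\delta$ be any constant vector field in $(t,c)$. By \eqref{hod} and oddness, $\nabla_\delta S$ and $\nabla_\delta\hat S$ are regular at the critical points. By \eqref{exp}, subtracting $\sum(\delta t_\alpha)B_\alpha$ makes them holomorphic on $\Omega_-$ and $\Omega_+$ respectively, the first vanishing at $\infty$. Their difference is $(\delta\phi^c)(q)$. Uniqueness of the splitting now gives \eqref{S} and \eqref{var}. In particular $\nabla_xS=p$, so $\nabla_\alpha p=\nabla_xB_\alpha$. By \eqref{equiv} this is \eqref{hier}.
\end{prf}

\section{Evolutionary symmetries of the dispersionless D type Drinfeld--Sokolov hierarchy}

\subsection{Evolutionary symmetries}
On the ring $\C[z^{\pm1},\phi_0,\phi_1,\dots]$ put $\lambda=z^{2n}$ and
\[
D=\frac{z^{1-2n}}{2n}\pd_z+\sum_j\phi_{j+1}\pd_{\phi_j}.
\]
Let $\fE$ be the span of the monomials of odd total degree. It is a Lie algebra under the bracket of evolutionary vector fields \cite{Olver},
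\begin{equation}\label{br}
[F,G]=\sum_j\big(F_{\phi_j}D^jG-G_{\phi_j}D^jF\big).
\end{equation}
For $F\in\fE$ and $\phi\in\cH$, write $F[\phi]=F(z,\phi,D\phi,\dots)\in\cH$, with $z$ and $D$ taken at $\bu^0$. On a sewn solution put
\[
A_F=F[\phi](q)=F\big(\cL^{1/2n},\,S-\hat S,\,\cM-\hat\cM,\,D(\cM-\hat\cM),\dots\big).
\]
The additional flow $\pd_F$ is defined by
\begin{equation}\label{flow}
\pd_F\cL=\{-(A_F)_-,\cL\},\qquad\nabla_FS=-(A_F)_-,\qquad\nabla_F\hat S=(A_F)_+ .
\end{equation}
By Lemma \ref{OS}, $\pd_F\cM=\{-(A_F)_-,\cM\}$ and $\pd_F\hat\cM=\{(A_F)_+,\hat\cM\}$. The choice $F=\phi_1^m\lambda^l$ gives the flows \eqref{old}.

\begin{prp}\label{comm}
Each $\pd_F$ preserves the form \eqref{lax} and commutes with the flows \eqref{hier}. If $F$ depends only on $z,\phi_0,\phi_1$, then $\pd_F$ integrates to a holomorphic family of sewn solutions.
\end{prp}
\begin{prf}
By \eqref{var} and Lemma \ref{OS}, $\pd_F$ is the derivative at $c=0$ of the family with jumps $\phi-cF[\phi]$. This family consists of solutions, which proves the first claim. For the second, solve $\pd_c\phi^c=-F[\phi^c]$ near the compact curve $\Gamma$ by the Cauchy--Kovalevskaya theorem. The solution is odd by uniqueness, and Proposition \ref{linear} applies to it.
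\end{prf}

\begin{thm}\label{main}
The map $F\mapsto\pd_F$ is injective, and on $\cL,S,\hat S$ one has
\[
[\pd_F,\pd_G]=\pd_{[F,G]},\qquad F,G\in\fE .
\]
Moreover, $\fE$ is isomorphic to the Lie algebra of all evolutionary vector fields $G(\lambda,\psi,\psi_\lambda,\psi_{\lambda\lambda},\dots)\pd_\psi$ with $G$ polynomial in $\lambda^{\pm1/n}$, $\psi$ and the derivatives of $\psi$.
\end{thm}
\begin{prf}
Let $X$ be one of $\cL,S,\hat S$, regarded as a function of the jump. By Proposition \ref{linear} it is holomorphic on finite dimensional affine families of jumps, and $\pd_GX=-dX(G[\phi])$. Since $G[\phi-cF[\phi]]$ is polynomial in $c$, the following computation takes place in one such family:
\[
\pd_F\pd_GX=d^2X(F[\phi],G[\phi])+dX\Big(\sum_j(G_{\phi_j}D^jF)[\phi]\Big).
\]
The first term is symmetric in $F$ and $G$. Hence
\[
[\pd_F,\pd_G]X=-dX([F,G][\phi])=\pd_{[F,G]}X.
\]
If $\pd_F=0$, then $A_F=0$ on all sewn solutions. The jet of $\Phi$ at any point of $\Gamma$ is arbitrary by Proposition \ref{exist}, so $F=0$.

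Finally put $\psi_j=D^j(\phi_0/z)$. This is a triangular change of variables, and
\[
\fE=z\,\C[z^{\pm2},\psi_0,\psi_1,\dots].
\]
The derivation that commutes with $D$, kills $z$ and sends $\phi_0$ to $zG$ sends $\psi_0$ to $G$. So $G\mapsto zG$ is the required isomorphism.
\end{prf}

Thus every polynomial scalar evolution equation, integrable or not, gives an additional symmetry. We list some subalgebras.

(a) For $G_{a,m,l}=\phi_0^a\phi_1^m\lambda^l$ with $a+m$ odd, \eqref{br} gives
\begin{equation}\label{contact}
\begin{split}
[G_{a,m,l},G_{b,s,k}]={}&(km-sl)\,G_{a+b,\,m+s-1,\,k+l-1}\\
&+\big(b(m-1)-a(s-1)\big)\,G_{a+b-1,\,m+s,\,k+l}.
\end{split}
\end{equation}
The case $a=b=0$ is the theorem of \cite{LHS}.

(b) The elements $z\psi_0^a\psi_1^m\lambda^l$ satisfy \eqref{contact} for all $a,m\ge0$ and $l\in\mathbb Z$, with no parity condition. For $l\ge0$ they span the contact algebra $K_3$. Those with $a=0$ span the whole Block algebra, including the even $m$ excluded in \eqref{old}.

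(c) For $P_1,P_2\in\C[\lambda^{\pm1}][D]$ we have $[P_1\phi_0,P_2\phi_0]=(P_1P_2-P_2P_1)\phi_0$. So the centreless algebra $W_{1+\infty}$ acts, although the hierarchy is dispersionless.

\subsection{Completeness}
By a \emph{symmetry} we mean a rule that assigns to each sewn solution a variation $(\delta\cL,\delta S,\delta\hat S)$, at fixed times, which preserves to first order the form \eqref{lax} and the conditions defining a sewing. Its \emph{generator} is $A=\nabla_\delta\hat S-\nabla_\delta S$.

By Lemma \ref{OS} and \eqref{exp}, $\nabla_\delta S$ is holomorphic on $\Omega_-$ and vanishes at $\infty$, while $\nabla_\delta\hat S$ is holomorphic on $\Omega_+$. So every symmetry has the form \eqref{flow} with $A$ in place of $A_F$. Applying $\nabla_\delta$ to \eqref{S} gives $\nabla_\alpha A=0$.

\begin{thm}\label{complete}
Suppose that the generator of a symmetry is a fixed polynomial in
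\[
t_\alpha,\quad p^{\pm1},\quad z^{\pm1},\quad\rho^{-1},\quad\cL_p^{-1},\quad\bu,\quad S,\quad\hat S
\]
and finitely many derivatives of $\bu,S,\hat S$ with respect to $p$ and $t$. Then the symmetry is $\pd_F$ for a unique $F\in\fE$.
\end{thm}
\begin{prf}
Write $\bu^{(k)}=\pd_x^k\bu$, $\hat S_j=D^j\hat S$ and $\phi_j=D^j\Phi$. Use \eqref{hier} and \eqref{S} to remove the time derivatives, and use $z^{2n}=\cL$ to remove the undifferentiated $u_1$. Then $A$ lies in the polynomial ring in
\[
t,\quad z,\quad p,\quad u_2,\dots,u_n,\quad\rho,\quad\bu^{(k)}\ (k\ge1),\quad\hat S_j,\quad\phi_j ,
\]
with $z,p,\rho,\cL_p$ inverted.

An element of this ring that vanishes on all sewn solutions is zero. Indeed, by Proposition \ref{exist} its coefficients with respect to $\hat S_j,\phi_j$ vanish on an arc of the curve $z^{2n}=\cL(p)$, for every $t^0$ and every generic jet of $\bu$. That curve is irreducible because $\cL$ has simple zeros, so the coefficients vanish identically.

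Hence $\nabla_xA=0$ is an identity in the ring. Use $(z,\bu)$ as local coordinates in place of $(z,p,u_2,\dots,u_n,\rho)$. Then
\[
\nabla_x=\pd_x+\sum_{k\ge0}\bu^{(k+1)}\cdot\frac{\pd}{\pd\bu^{(k)}}+\sum_j(D^jp)\frac{\pd}{\pd\hat S_j},
\]
where $\pd_x$ acts on the explicit $x$ and $D^jp$ depends only on $(z,\bu)$. If $\bu^{(k)}$, $k\ge0$, were the highest derivative present in $A$, then $\nabla_xA$ would depend on $\bu^{(k+1)}$. So $A\in\C[z^{\pm1},t,\hat S_j,\phi_j]$, and
\[
A_x+\sum_jA_{\hat S_j}D^jp=0 .
\]
The coefficients here do not involve $p$. The rational functions $1,p,Dp,D^2p,\dots$ are linearly independent, since their degrees at $\infty$ are $0,1,1-2n,1-4n,\dots$. Therefore $A_{\hat S_j}=0$ for all $j$. Now $\nabla_\alpha A=0$ shows that $A$ does not contain $t$. Since $A$ is odd in $p$, it belongs to $\fE$. Uniqueness is part of Theorem \ref{main}.
\end{prf}

In particular, the Block algebra of \cite{LHS} consists exactly of the symmetries whose generators are polynomials in $\cL,\cM,\hat\cM$.

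\subsection{Local symmetries}
A solution has many sewings, and $\pd_F\cL$ may depend on the choice. We now determine when it does not. Let
\[
E=\Big\{\frac1{2n},\frac3{2n},\dots,\frac{2n-1}{2n}\Big\}\cup\Big\{\frac12\Big\}
\]
be the set of exponents of $D_{n+1}$ divided by the Coxeter number. Let $\cW$ be the algebra of operators in $\C[\lambda][D]$ that preserve $\lambda^{-e}\C[\lambda^{-1}]$ for every $e\in E$. Put
\[
h=\lambda D,\qquad a(h)=\prod_{e\in E}(h+e),\qquad X=\lambda\,a(h).
\]

The algebra $\cW$ is generated by $D$, $h$ and $X$. To see this, note that the defining condition holds degree by degree. It is automatic for $g(h)D^d$. For $\lambda^dg(h)$ with $d>0$, it says that $g$ is divisible by $a(h)a(h+1)\cdots a(h+d-1)$, and $\lambda^d$ times this product is $X^d$. The relations
\[
[h,X]=X,\quad[h,D]=-D,\quad DX=(h+1)a(h),\quad XD=h\,a(h-1)
\]
are those of a generalized Weyl algebra in the sense of Bavula \cite{Bav}.

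For the next lemma fix a standard sewing, and put $K_k=D^k\big(p/(p^2-p_1^2)\big)$ at $\bu^0$. The $K_k$ are odd. They are linearly independent, because $K_k$ has a pole of order $2k+1$ at $p_1$. Call $\chi\in\cH$ \emph{null} for a solution if $\{\chi(q)_-,\cL\}=0$ for all $t$. Equivalently, $\{\chi(q)_+,\cL\}=0$.

\begin{lem}\label{null}
{\rm(i)} If $\chi$ is null for the given solution, or for a nearby one from Proposition \ref{linear}, then $\oint_\Gamma\chi K_k\,d\cL=0$ at $\bu^0$ for all $k\ge1$.

{\rm(ii)} Let $\chi$ be null for the given solution. If $\chi_-$ is rational with at most two poles in $\C^*$, then $\chi_-=0$. If $\chi$ is a Laurent polynomial in $z$, then it has no positive powers.
\end{lem}
\begin{prf}
(i) Evaluate $\{\chi(q)_-,\cL\}=0$ at $p_1$. Since $r_{1,x}\ne0$, we get
\[
\oint_\Gamma\frac{\chi(q(s;\bu))}{(s-p_1)^2}\,ds=0.
\]
As $t\mapsto\bu$ is a submersion, this holds on an open set of $\bu$, hence for all $\bu$ near $\bu^0$. A shift of $u_1$ does not move $p_1$, and $\pd_{u_1}^j\chi(q)=D^j\chi$ at $\bu^0$. So $\oint(D^j\chi)(s-p_1)^{-2}ds=0$ for all $j\ge0$. Since $D^j\chi$ is odd, this integral equals $-\oint(D^j\chi)\,dK_0$. Now integrate by parts $j$ times.

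(ii) Take $f=\chi(q)_-$ in the first case. In the second take $f=\chi(q)_+$, which is a combination of the $B_k$. In both cases $f$ is regular at the critical points and $\nabla_xf=0$, that is, $f_x=\cL_xDf$. So $Df$ is regular there too, and by induction so is every $D^kf$.

Suppose $f\ne0$ at $t^0$. Its orders at $\infty$ and $0$ are odd, so $D$ raises them by exactly $2n$ and $2$. Thus the nonzero rational function $D^kf$ has at least $(2n+2)k-C$ zeros and at most $2k+C$ poles, with $C$ independent of $k$. This is impossible for large $k$.
\end{prf}

\begin{thm}\label{local}
For $F\in\fE$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\pd_F\bu$ is a function of $t$ and finitely many $x$-derivatives of $\bu$.
\item[(b)] For every solution, $\pd_F\cL$ does not depend on the sewing.
\item[(c)] $F=P\phi_0+f(z)$, with $P\in\cW$ and $f$ an odd Laurent polynomial.
\end{enumerate}
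Moreover, $\pd_F\cL$ vanishes identically if and only if $F\in z^{-1}\C[z^{-2}]$.
\end{thm}
\begin{prf}
Clearly (a) implies (b).

\emph{(c) implies (a).} For $F=z^k$ we have $\pd_F\cL=\{B_k,\cL\}$ if $k>0$, and $\pd_F\cL=0$ if $k<0$. Now let $F=P\phi_0$. Let $R$ be the sum of the principal parts of $PS$ in $\Omega_-$ (including $\infty$) and of $P\hat S$ in $\Omega_+$. Then $(A_F)_-=PS-R$. Since $\nabla_xPS=P(p)$,
\begin{equation}\label{locform}
\pd_F\cL=\{R,\cL\}+\cL_p\,P(p).
\end{equation}
By \eqref{exp} and the definition of $\cW$, the principal parts at $\infty$ and $0$ involve only $t$ and $\bu$.

At $\pm p_i$ use the coordinate $\zeta=(\cL-r_i)^{1/2}$. Write $p=\sum\pi_m\zeta^m$, and write $S$ (or $\hat S$) as $\sum s_m\zeta^m$. The equation $\nabla_xS=p$ gives
\[
s_1=0,\qquad \tfrac12(m+2)\,r_{i,x}\,s_{m+2}=\pd_xs_m-\pi_m .
\]
So each $s_m$ with $m$ odd is a function of finitely many $\bu^{(k)}$. Even powers of $\zeta$ are polynomials in $\lambda$ and produce no pole. Only finitely many odd powers produce one. This proves (a).

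\emph{(b) implies (c).} Fix a standard sewing with jump $\phi^*$.

\emph{Step 1.} Put $I_k(\phi)=\oint F[\phi]K_k\,d\cL$ for $k\ge1$. Let $\chi$ be an odd polynomial in $p$, and let $\phi=\phi^*+c\xi$ with $\xi\in\cH$ and $c$ small. The jumps $\phi$ and $\phi+\chi$ belong to two sewings of one solution, since $\chi(q)$ can be subtracted from $\hat S$. By (b), $F[\phi+\chi]-F[\phi]$ is null. Lemma \ref{null}(i) gives $I_k(\phi+\chi)=I_k(\phi)$. Both sides are polynomial in $c$, so this holds for all $\phi\in\cH$.

Let $P_\phi=\sum F_{\phi_j}[\phi]D^j$, with adjoint $P_\phi^*=\sum(-D)^j\circ F_{\phi_j}[\phi]$. Put $Y_k(\phi)=\cL_pP_\phi^*K_k$, an even function. Differentiating $I_k$ in the direction $\chi$ gives $\oint\chi Y_k(\phi)\,dp=0$. For even polynomials $\chi$ the same holds by parity. Hence $Y_k(\phi)_-=0$ for all $\phi\in\cH$.

\emph{Step 2.} The derivative of $Y_k$ at $\phi$ is a linear differential operator $T$ with $(T\xi)_-=0$ for all $\xi\in\cH$. Commutators with multiplication by $p^2$ preserve this property. If $T\ne0$, repeated commutators give multiplication by a function $w\ne0$ with $(wp^{-m})_-=0$ for all odd $m$. Then $w$ extends to $\Omega_+$ and vanishes to infinite order at $0$, a contradiction.

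So $Y_k(\phi)=Y_k(0)$. The operator $P_\phi^*-P_0^*$ therefore kills infinitely many independent functions $K_k$, and so it is zero. As the jets of $\phi$ are arbitrary, $F=P\phi_0+f(z)$ with $P\in\C[z^{\pm2}][D]$.

\emph{Step 3.} Write $P=\sum_{j=0}^{n-1}z^{2j}P^{(j)}$ with $P^{(j)}\in\C[\lambda^{\pm1}][D]$. The $j$th term of $P^*K_k$ is $z^{2j}$ times a rational function of $p$. By Step 1 the sum is meromorphic in $\Omega_+$. Continuation around a simple zero of $\cL$ multiplies $z^2$ by $e^{2\pi\ii/n}$. So the terms with $j\ne0$ vanish for every $k$, and $P\in\C[\lambda^{\pm1}][D]$.

\emph{Step 4.} Let $\pm b$ be two of the zeros of $\cL$. Let $\chi$ be an odd polynomial vanishing to high order at the other zeros. Then $P\chi$ is null, and $(P\chi)_-$ is rational with poles only at $0,\pm b$. By Lemma \ref{null}(ii), $P\chi$ is regular at $b$ and at $0$.

The jet of $\chi$ at $b$ is arbitrary, so the coefficients of $P$ have no pole at $\lambda=0$. The odd jet of $\chi$ at $0$ is arbitrary, so $P$ preserves $\lambda^{-1/2}\C[\lambda^{-1}]$. Finally, $z^{-k}$ can be added to $S$ for odd $k>0$. So $Pz^{-k}$ is null, and by Lemma \ref{null}(ii) it has no positive powers of $z$. Thus $P\in\cW$.

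\emph{The kernel.} Suppose $\pd_F\cL$ vanishes identically. Then (c) holds. Also $F[\phi^*+c\xi]$ is null for small $c$, so $I_k=0$ on $\cH$. Hence $P^*K_k=0$ for all $k\ge1$, and $P=0$. Lemma \ref{null}(ii) then shows that $f$ has no positive powers. The converse was noted above.
\end{prf}

The last statement shows that the polynomial evolutionary algebra $z\,\C[\lambda,\psi_0,\psi_1,\dots]$, and with it $K_3$, acts faithfully on $\cL$ itself. The local flows \eqref{locform} need no sewing and no convergence assumption. Of the flows \eqref{old}, only $\pd_{c_{1,0}}$ and $\pd_{c_{1,1}}$ are local.

\subsection{Action on the tau function}
Let $v_\alpha$ denote the coefficient $v_k$ or $\hat v_k$ of \eqref{exp} that corresponds to $t_\alpha$. Put $\Sigma=(S+\hat S)/2$ and
\[
\cF=\frac12\sum_\alpha t_\alpha v_\alpha-\frac1{4\pi\ii}\oint_\Gamma\Phi\,d\Sigma .
\]
This is Krichever's expression for the logarithm of the tau function \cite{K94}, written for our contour. The following is a formula of Adler--Shiota--van Moerbeke type for all of $\fE$.

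\begin{prp}
One has $\pd_\alpha\cF=v_\alpha$ and
\begin{equation}\label{tau}
\pd_F\cF=\frac1{4\pi\ii}\oint_\Gamma A_F\,(\cM+\hat\cM)\,d\cL .
\end{equation}
The relations of Theorem \ref{main} hold on $\cF$ with no central term.
\end{prp}
\begin{prf}
Let $V\subset\cH$ be a finite dimensional linear space containing the jump and $F[\phi]$. Let $\delta_1,\delta_2$ be constant vector fields in $(t,\phi)$, $\phi\in V$. Taking residues at $\infty$ and $0$ with \eqref{exp} gives
\[
\frac1{2\pi\ii}\oint\big(\nabla_1S\,d\nabla_2S-\nabla_1\hat S\,d\nabla_2\hat S\big)=\sum_\alpha(\delta_1t_\alpha\,\delta_2v_\alpha-\delta_2t_\alpha\,\delta_1v_\alpha).
\]
The left side equals $\frac1{2\pi\ii}\oint(\nabla_1\Phi\,d\nabla_2\Sigma-\nabla_2\Phi\,d\nabla_1\Sigma)$. Hence the one-form
\[
\vartheta(\delta)=\sum_\alpha v_\alpha\,\delta t_\alpha-\frac1{2\pi\ii}\oint\nabla_\delta\Phi\,d\Sigma
\]
is closed. Equations \eqref{hod} are linear in $(t,\phi)$. So scaling $(t,\phi)$ fixes $\bu$ and scales $S$ and $\hat S$, and $\vartheta$ is homogeneous of degree two. Its contraction with the Euler field is $2\cF$, whence $\vartheta=d\cF$. This gives both formulas. The commutator computation of Theorem \ref{main} applies to $\cF$ unchanged.
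\end{prf}

For $F=\lambda^l\phi_1$ with $l\ge0$, the integral \eqref{tau} is a sum of residues of $\cL^l\cM^2d\cL$ and $\cL^l\hat\cM^2d\cL$. It is quadratic in the times and the $v_k,\hat v_k$, which is the familiar form of the genus zero Virasoro symmetries.

\subsection{Examples of evolutionary symmetry flows}
The simplest nonlinear flow outside the Block algebra is $F=\phi_0^3$, that is,
\[
\pd_F\cL=\{-((S-\hat S)^3)_-,\cL\}.
\]
It is integrated by inserting $\phi^c=\phi\,(1+2c\phi^2)^{-1/2}$ into \eqref{hod}.

The simplest local flow of second order is $F=\phi_2$. Keep only the primary times, so that $R$ in \eqref{locform} has poles only at the $\pm p_i$. From $\{\cL,\cM\}=1$ we get $\cM_p(p_i)=-1/r_{i,x}$, and likewise for $\hat\cM$. With $\kappa_i=1/(r_{i,x}\cL_{pp}(p_i))$ this gives
\[
\pd_F\cL=-\sum_{i=1}^{n+1}\Big\{\frac{2\kappa_i\,p}{p^2-p_i^2},\cL\Big\}-\frac{\cL_{pp}}{\cL_p^2}.
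\]
Expansion at $\infty$ and $0$ yields
\[
\pd_Fu_n=4n\sum_i\pd_x\kappa_i,\qquad\pd_F\rho=2\,\pd_x\Big(\rho\sum_i\kappa_i\,p_i^{-2}\Big).
\]
For $n=1$ we have $\cL=p^2+u+\rho^2p^{-2}$, with critical values $r_\pm=u\pm2\rho$, and $\cL_{pp}=8$ at the critical points. The flow becomes
\[
\pd_Fr_\pm=\pd_x\big(1/r_{\pm,x}\big),
\]
the classical second order symmetry of the Hopf equation.

Finally take $n=1$ and $F=\lambda\phi_1$, the example of \cite{LHS}. Here $R=\frac12xp-\frac12\hat t_1\rho p^{-1}$, and \eqref{locform} gives the scaling symmetry
\[
\pd_{c_{1,1}}u=u+\tfrac12xu_x+\hat t_1\rho_x,\qquad
\pd_{c_{1,1}}\rho=\rho+\tfrac12x\rho_x+\tfrac14\hat t_1u_x .
\]
The second equation differs from the one printed in \cite{LHS}, which contains $\int u\,dx$. By Theorem \ref{local} no such term can occur.

\end{document}
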